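\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}{\operatorname{av}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Blowup solutions at the mass of the ground state]{A short proof of the classification of blowup solutions to the mass-critical NLS at the mass of the ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodson showed that when $2 \leq d \leq 15$, a non-scattering $L^{2}$ solution of the focusing, mass-critical nonlinear Schr\"odinger equation with the mass of the ground state is a soliton or a pseudoconformal image of one. Starting from the same earlier theorems, we give a much shorter proof, which is valid for every $d \geq 2$. It rests on a virial estimate with a fixed truncation, and on an almost conserved action that replaces the frequency truncated energy.
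\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the focusing, mass-critical nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i u_{t} + \Delta u + F(u) = 0, \qquad F(u) = |u|^{4/d} u, \qquad u(0) = u_{0} \in L^{2}(\R^{d}), \qquad d \geq 2.
\end{equation}
Set $p = 1 + \frac{4}{d}$ and $q = p + 1$. We write $\| \cdot \|$ for the norm of $L^{2}(\R^{d})$, $(f, h) = \Re \int \bar{f} h$, and $\langle x \rangle = (1 + |x|^{2})^{1/2}$. Implicit constants depend only on $d$, unless a subscript indicates otherwise.

Let $\mathcal G$ be the group of unitary operators
\begin{equation}\label{group}
g f(x) = \lambda^{-d/2} e^{i \gamma + i \xi \cdot (x - x_{0})} f \Big( \frac{x - x_{0}}{\lambda} \Big), \qquad \lambda > 0, \quad \gamma \in \R / 2\pi\mathbb{Z}, \quad x_{0}, \xi \in \R^{d}.
\end{equation}
The equation is invariant under scaling, phase rotations, translations, and Galilean transformations. Hence the solution with data $g u_{0}$, evaluated at time $\lambda^{2} t$, is the image of $u(t)$ under an element of $\mathcal G$. These symmetries preserve the $L_{t,x}^{q}$ norm. So does the pseudoconformal symmetry
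\begin{equation}\label{pc}
u(t,x) \mapsto |t|^{-d/2} e^{i |x|^{2}/4t} u ( -1/t, x/t ).
\end{equation}

A solution will always mean a strong solution, locally in $C_{t} L_{x}^{2} \cap L_{t,x}^{q}$. Call $(a, b)$ admissible if $\frac{2}{a} + \frac{d}{b} = \frac{d}{2}$ and $2 < a \leq \infty$.

\begin{theorem}\label{tlocal}
Each $u_{0} \in L^{2}$ determines a unique solution $u$ of \eqref{nls} on a maximal open interval $I$, and $\| u(t) \| = \| u_{0} \|$.
\begin{enumerate}
\item The solution is global and scatters forward in time if and only if $\| u \|_{L^{q}([0, \sup I) \times \R^{d})} < \infty$. If this norm is infinite, we say that $u$ blows up forward in time.
\item Let $J \subset I$ be an interval, possibly unbounded, with $\| u \|_{L^{q}(J \times \R^{d})} \leq A$. If $t_{0} \in J$ and $\delta = \| v_{0} - u(t_{0}) \|$ is small enough in terms of $A$, then the solution with $v(t_{0}) = v_{0}$ exists on $J$, and $\| u - v \|_{L_{t}^{a} L_{x}^{b}(J \times \R^{d})} \lesssim_{A, a} \delta$ for every admissible $(a, b)$.
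\end{enumerate}
\end{theorem}
\begin{proof}
These are standard consequences of the Strichartz estimates; see \cite{CW}, \cite{KV}, \cite{TVZ}.
\end{proof}

Let $H(z) = |z|^{q}/q$, so that $F$ is the gradient of $H$ on $\mathbb{C} = \R^{2}$. The energy is
\[
E(f) = \frac{1}{2} \| \nabla f \|^{2} - \int H(f) \, dx.
\]
The ground state $Q$ is the positive radial $H^{1}$ solution of $\Delta Q + Q^{p} = Q$, which is unique by \cite{Kw}. It is a radially decreasing Schwartz function with exponential decay. The Pohozaev identities give
\begin{equation}\label{poho}
E(Q) = 0, \qquad (p - 1) \int H(Q) \, dx = \| Q \|^{2}.
\end{equation}
By the sharp Gagliardo--Nirenberg inequality and its case of equality (\cite{W83}, \cite{Kw}),
\begin{equation}\label{var}
f \in H^{1}, \quad \| f \| = \| Q \|, \quad E(f) \leq 0 \qquad \Longrightarrow \qquad f \in \mathcal G Q.
\end{equation}

Solutions with $\| u_{0} \| < \| Q \|$ scatter \cite{D15}. At the threshold, the soliton $e^{it} Q$ and its image under \eqref{pc} blow up. Up to symmetries, nothing else does.

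\begin{theorem}\label{tmain}
Let $d \geq 2$, and let $u$ be a solution of \eqref{nls} with $\| u_{0} \| = \| Q \|$ that blows up forward in time. If $\sup I = \infty$, then $u$ is a soliton,
\begin{equation}\label{sol}
u(t,x) = \mu^{d/2} e^{i \gamma_{0} + i (\mu^{2} - |\xi_{0}|^{2}) t + i x \cdot \xi_{0}} Q(\mu (x - 2 t \xi_{0}) - y_{0}).
\end{equation}
If $\sup I = T < \infty$, then $u$ is a pseudoconformal image of a soliton,
\begin{equation}\label{psol}
u(t,x) = \Big( \frac{\mu}{T - t} \Big)^{d/2} e^{i \gamma_{0} + i \frac{\mu^{2}}{T - t} - i \frac{|x - x_{0}|^{2}}{4(T - t)}} Q \Big( \frac{\mu (x - x_{0})}{T - t} - y_{0} \Big), \qquad t < T.
\end{equation}
Here $\mu > 0$, $\gamma_{0} \in \R$, and $x_{0}, y_{0}, \xi_{0} \in \R^{d}$.
\end{theorem}

For $2 \leq d \leq 15$ this is the main theorem of Dodson \cite{D23}, which leaves $d \geq 16$ open. The case $d = 1$ is in \cite{D24}. Earlier, Merle \cite{M} had treated finite time blowup in $H^{1}$. Killip, Li, Visan, and Zhang \cite{KLVZ} and Li and Zhang \cite{LZ} had treated global $H^{1}$ solutions under symmetry assumptions. Ma, Miao, and Zheng \cite{MMZ} have recently carried Dodson's method over to the Hartree equation.

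Like \cite{D23}, we take two substantial earlier results as given: scattering below the ground state \cite{D15}, and convergence to $Q$ along a sequence of times (\cite{Fan}, \cite{D22}). They enter only in Section \ref{sred}, and we do not simplify their proofs. Nothing proved in \cite{D23} or \cite{D24} is assumed.

The argument of \cite{D23} is built on long time Strichartz estimates. These are proved by induction on frequency in $U^{p}$ spaces, with bilinear interaction Morawetz estimates when $d = 2$ and a fractional chain rule when $d \geq 3$. They lead to an almost conservation law for a frequency truncated energy, and from there to a virial estimate whose cutoffs grow with the time interval. Two further inductions and a division into ranges of $d$ finish the proof. Two observations allow us to dispense with all of this.

First, write $u$ as $Q + \epsilon$ modulo symmetries. Because of the mass constraint, the virial identity controls the whole $L^{2}$ norm of $\epsilon$, and this norm absorbs the errors from a \emph{fixed} truncation in space and frequency. The virial estimate therefore needs only the local theory on intervals of unit length. It also shows that the virial functional has a sign, which gives the monotonicity of the scale at once.

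Second, the energy can be measured without a frequency projection. Up to a correction for the rotating phase, we use
\[
(i u(t + \sigma), u(t)) + (p - 1) \int_{t}^{t + \sigma} \!\! \int H(u) \, dx \, dt'.
\]
This quantity makes sense for $L^{2}$ solutions, and equals $2 \sigma E(u) + o(\sigma)$ for smooth ones. Its derivative in $t$ is exactly the error in the trapezoid rule for $H$ between $u(t)$ and $u(t + \sigma)$, so it is of order higher than two in the difference. A rough bound on that difference then suffices, and the bound uses only one derivative of $F$. This is why the dimension plays no role.

The outline of the proof remains Dodson's. From \cite{D23} we take the reduction to solutions near $Q$, the bounds on $\int \| \epsilon \|^{2} ds$ and $\int \| \epsilon \|^{1 + \theta} ds$ and the monotonicity of the scale as intermediate goals, the use of local smoothing against the soliton, and the pseudoconformal treatment of finite time blowup. The relation between the linear part of the virial and the scale is due to Merle and Rapha\"el \cite{MR}. Truncated virial weights are classical, see \cite{OT}, and virial estimates for a regularized remainder appear in \cite{KMM}. Differencing in time to cope with a rough nonlinearity is an idea of Kato \cite{Ka}. Bounding an energy flux by a superquadratic power of increments is in the spirit of \cite{CET}.

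\section{Reduction to solutions near the ground state}\label{sred}
Let $D(f) = \inf_{g \in \mathcal G} \| f - g Q \|$. This function is continuous on $L^{2}$ and invariant under $\mathcal G$. It vanishes only on $\mathcal G Q$, because $g_{n} Q \rightharpoonup 0$ when $g_{n}$ leaves every compact subset of $\mathcal G$. Let $\eta > 0$ be a small constant depending only on $d$. Call a solution \emph{trapped} if
\[
\| u_{0} \| = \| Q \| \qquad \text{and} \qquad D(u(t)) \leq \eta \quad \text{for all } t \in [0, \sup I).
\]

\begin{theorem}\label{ttrap}
If $\eta$ is small enough, every trapped solution has the form \eqref{sol} or \eqref{psol}.
\end{theorem}

To pass from Theorem \ref{ttrap} to Theorem \ref{tmain} we use two known results. In both, $u$ satisfies the hypotheses of Theorem \ref{tmain}.

\begin{theorem}\label{tseq}
There are times $t_{n} \nearrow \sup I$ with $D(u(t_{n})) \to 0$.
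\end{theorem}
\begin{proof}
See \cite[Theorem 2]{D22}, which holds for all $d \geq 2$ and removes the symmetry assumption of \cite{Fan}.
\end{proof}

\begin{theorem}\label{tcomp}
For any times $t_{n}' \to \sup I$, there are $g_{n} \in \mathcal G$ such that a subsequence of $g_{n} u(t_{n}')$ converges in $L^{2}$.
\end{theorem}
\begin{proof}
By \cite{D15}, the minimal mass of a blowup solution is $\| Q \|^{2}$. The $L_{t,x}^{q}$ norm of $u$ is infinite to the right of $t_{n}'$, and tends to infinity to the left of $t_{n}'$. So \cite[Proposition 2.1]{TVZ} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}, assuming Theorem \ref{ttrap}]
It is enough to show that $D(u(t)) \leq \eta$ for all $t$ near $\sup I$, since a time translate of $u$ is then trapped. Suppose not. Take $t_{n}$ from Theorem \ref{tseq}, and let $t_{n}'$ be the last time before $t_{n}$ at which $D(u(t)) = \eta$. Then $t_{n}' \to \sup I$, and $D(u(t)) \leq \eta$ on $[t_{n}', t_{n}]$. Along a subsequence, $g_{n} u(t_{n}') \to v_{0}$ in $L^{2}$. Let $u_{n}$ and $v$ be the solutions with initial data $g_{n} u(t_{n}')$ and $v_{0}$. Since $D(v_{0}) = \eta$, $v$ is not a soliton.

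By symmetry there are $T_{n} > 0$ such that $D(u_{n}(t)) \leq \eta$ on $[0, T_{n}]$ and $D(u_{n}(T_{n})) \to 0$. If $T_{n}$ had a limit point in the lifespan of $v$, then by Theorem \ref{tlocal} $D(v)$ would vanish there, and $v$ would be a soliton. Hence every $t \geq 0$ in the lifespan of $v$ lies in $[0, T_{n}]$ for large $n$, and so $v$ is trapped.

By Theorem \ref{ttrap}, $v$ has the form \eqref{psol}. In particular $\| v \|_{L^{q}((-\infty, 0] \times \R^{d})} < \infty$. By Theorem \ref{tlocal}, the same norm of $u_{n}$ is bounded uniformly for large $n$. Thus $\| u \|_{L^{q}([0, t_{n}'] \times \R^{d})}$ is bounded, contradicting forward blowup.
\end{proof}

The rest of the paper proves Theorem \ref{ttrap}.

\section{A local smoothing estimate}
We need the local smoothing effect (\cite{CS}, \cite{Sj}, \cite{V}, \cite{KPV}) around a moving point. Let $P_{\leq N}$ be a smooth Littlewood--Paley projection whose symbol equals one on the ball of radius $N$, and let $P_{> N} = 1 - P_{\leq N}$.

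\begin{lemma}\label{lsmooth}
Let $J$ be a compact interval and $t_{0}$ one of its endpoints. Let $a : J \to \R^{d}$ be Lipschitz with $|a'| \leq L$, and put $\rho = \langle x - a(t) \rangle^{-1}$. If $(i \partial_{t} + \Delta) v = f_{1} + f_{2} + f_{3}$ and $N \geq C_{d}(1 + L)$, then on $J \times \R^{d}$,
\[
\| P_{> N} v \|_{L_{t,x}^{q}} + N^{1/2} \| \rho P_{> N} v \|_{L_{t,x}^{2}} \lesssim \| v(t_{0}) \| + N^{-1/2} \| \rho^{-1} f_{1} \|_{L_{t,x}^{2}} + \| f_{2} \|_{L_{t,x}^{q'}} + \| f_{3} \|_{L_{t}^{1} L_{x}^{2}}.
\]
\end{lemma}
\begin{proof}
By density, assume that the data and forcing terms are Schwartz. A partition of unity on the sphere splits $P_{> N}$ into $2d$ multipliers $\Pi$ with real symbols, each supported in a set $\{ k : \pm k_{j} \geq c |k| \geq c N \}$. Each $\Pi$ is bounded on $L^{q'}$ by Mikhlin's theorem. Also $\| \rho^{-1} \Pi f \| \lesssim \| \rho^{-1} f \|$, since $[x, \Pi]$ is bounded on $L^{2}$. It suffices to estimate $w = \Pi v$, say for the piece with $k_{1} \geq c N$. Write $(i \partial_{t} + \Delta) w = f$.

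Let $\varphi$ be the convolution of $\langle \cdot \rangle^{-1}$ with a nonzero, nonnegative Schwartz function on $\R$ with Fourier support in $[-1, 1]$. Then $\varphi \sim \langle \cdot \rangle^{-1}$, and $\varphi^{2}$ has a bounded primitive $\Phi$. With $\varphi$ and $\Phi$ evaluated at $x_{1} - a_{1}(t)$,
\[
\frac{d}{dt} \int \Phi |w|^{2} = 2 \Im \int \overline{\varphi w} \, \partial_{1} (\varphi w) - a_{1}' \| \varphi w \|^{2} + 2 \Im \int \Phi \bar{w} f.
\]
The Fourier support of $\varphi w$ lies in $\{ k_{1} \geq c N - 1 \}$, so the first two terms add up to at least $c N \| \varphi w \|^{2}$. Integrate in time, and bound the boundary terms by the same identity with $\Phi = 1$. This gives
\begin{equation}\label{flux}
N \| \rho w \|_{L_{t,x}^{2}}^{2} \lesssim \| w(t_{0}) \|^{2} + \iint |w| |f|.
\end{equation}

By linearity, the four contributions may be treated separately. For the data, use \eqref{flux} and the Strichartz estimate; the case of $f_{3}$ follows by Minkowski's inequality. For $f_{2}$, the Strichartz estimate gives $\| w \|_{L^{q}} \lesssim \| f_{2} \|_{L^{q'}}$, and then \eqref{flux} gives
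\begin{equation}\label{dual}
N^{1/2} \| \rho w \|_{L_{t,x}^{2}} \lesssim \| f_{2} \|_{L_{t,x}^{q'}}.
\end{equation}
For $f_{1}$, \eqref{flux} gives $N \| \rho w \|_{L^{2}} \lesssim \| \rho^{-1} f_{1} \|_{L^{2}}$. The remaining bound $\| w \|_{L^{q}} \lesssim N^{-1/2} \| \rho^{-1} f_{1} \|_{L^{2}}$ is the dual of \eqref{dual} for the Duhamel integral that starts at the other endpoint of $J$.
\end{proof}

\section{Decomposition of a trapped solution}
Let $\Lambda = \frac{d}{2} + y \cdot \nabla$. For $h = h_{1} + i h_{2}$ with $h_{1}, h_{2}$ real, define
\[
V h = F'(Q) h = Q^{p - 1} (p h_{1} + i h_{2}), \qquad \mathcal L h = -\Delta h + h - V h = L_{+} h_{1} + i L_{-} h_{2}.
\]
Direct calculation gives
\begin{equation}\label{alg}
L_{-} Q = 0, \qquad L_{+} \nabla Q = 0, \qquad L_{+} \Lambda Q = -2 Q, \qquad L_{-} (|y|^{2} Q) = -4 \Lambda Q.
\end{equation}
It is known (\cite{W85}, \cite{Kw}, \cite{CGNT}) that $L_{-} \geq 0$ with kernel spanned by $Q$, that $L_{+} \geq 0$ on $Q^{\perp}$, and that the kernel of $L_{+}$ is spanned by the $\partial_{j} Q$. A null vector of the form of $L_{+}$ on $Q^{\perp}$ satisfies $L_{+} h_{1} \in \R Q$. So it is a combination of $\Lambda Q$ and the $\partial_{j} Q$, and it vanishes if it is orthogonal to $|y|^{2} Q$ and the $y_{j} Q$. Since $V : H^{1} \to L^{2}$ is compact, this yields the usual coercivity estimate: for some $0 < c_{0} \leq 1$,
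\begin{equation}\label{coer}
(\mathcal L h, h) \geq c_{0} \| h \|_{H^{1}}^{2} - C \sum_{\psi} (h, \psi)^{2}, \qquad \psi \in \{ Q, \ |y|^{2} Q, \ y_{j} Q, \ i Q \}.
\end{equation}

We also use $|\nabla Q| \lesssim Q$, which shows that $\nabla V$ decays exponentially. Indeed, $k = -Q_{r}/Q \geq 0$ satisfies $k' \geq k^{2} - (d - 1) k - 1$ for $r \geq 1$, so it would blow up at a finite radius if it were ever large there.

\begin{lemma}\label{lmod}
If $D(f)$ is small, there is a unique decomposition $f = g(Q + \epsilon)$ with $g \in \mathcal G$, $\| \epsilon \|$ small, and
\begin{equation}\label{orth}
(\epsilon, |y|^{2} Q) = (\epsilon, y_{j} Q) = (\epsilon, i Q) = (\epsilon, i \partial_{j} Q) = 0, \qquad 1 \leq j \leq d.
\end{equation}
Moreover $\| \epsilon \| \sim D(f)$. If $\| f - Q \|$ is small, the parameters of $g$ are within $O(\| f - Q \|)$ of those of the identity.
\end{lemma}
\begin{proof}
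Let $\psi$ run over the functions in \eqref{orth}. The equations $(f, g \psi) = (Q, \psi)$ are smooth in $(f, g)$. Pairing the tangent vectors $\Lambda Q$, $\partial_{j} Q$, $i Q$, $i y_{j} Q$ with these $\psi$ gives a diagonal matrix, with entries
\begin{equation}\label{diag}
-\| y Q \|^{2}, \qquad -\tfrac{1}{2} \| Q \|^{2}, \qquad \| Q \|^{2}, \qquad -\tfrac{1}{2} \| Q \|^{2}.
\end{equation}
So the implicit function theorem applies near $f = Q$, $g = 1$, and the action of $\mathcal G$ gives existence in general. Uniqueness follows from local uniqueness, because $g Q$ is close to $Q$ only when $g$ is close to the identity.
\end{proof}

From now on $u$ is trapped. Write $u(t) = g(t)(Q + \epsilon(t))$, where $g(t)$ has parameters $\lambda(t)$, $\gamma(t)$, $x(t)$, $\xi(t)$. The equations defining $g$ are Lipschitz in $f$ for the $H^{-2}$ norm, and $u_{t} \in L_{t, loc}^{1} H_{x}^{-2}$. Hence the parameters are locally absolutely continuous. Let
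\[
s(t) = \int_{0}^{t} \lambda(t')^{-2} \, dt',
\]
and regard functions of $t$ also as functions of $s$. Conservation of mass gives
\begin{equation}\label{mass}
-2 (\epsilon, Q) = \| \epsilon \|^{2}.
\end{equation}

Fix an even, nonnegative $\kappa \in C_{c}^{\infty}(\R^{d})$ with integral one. For $R \geq 1$, let $K$ be convolution with $R^{d} \kappa(R y)$. Set
\[
\alpha = \frac{1}{2d}, \qquad r = \frac{2 d p}{d + 2}, \qquad \mathcal E(s) = \int \big( |\epsilon|^{2 + \alpha} + |\epsilon|^{q} \big) \, dy.
\]
The pair $(2p, r)$ is admissible.

\begin{lemma}\label{lunit}
The function $s$ maps $[0, \sup I)$ onto $[0, \infty)$. Let $s_{0} = s(t_{0})$ and $\delta = \| \epsilon(s_{0}) \|$. On the interval $s_{0} \leq s \leq s_{0} + 1$,
\begin{gather}
\| \epsilon(s) \| \sim \delta, \qquad \Big| \frac{\lambda(s)}{\lambda(s_{0})} - 1 \Big| + \frac{|x(t) - x(t_{0}) - 2 (t - t_{0}) \xi(t_{0})|}{\lambda(t_{0})} \lesssim \delta, \label{u1} \\
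\| \epsilon \|_{L_{s,y}^{q}} + \| \epsilon \|_{L_{s}^{2p} L_{y}^{r}} \lesssim \delta, \qquad \int_{s_{0}}^{s_{0} + 1} \mathcal E \, ds \lesssim \delta^{2 + \alpha}, \label{u2} \\
\| \langle y \rangle^{-1} (\epsilon - K \epsilon) \|_{L_{s,y}^{2}} \lesssim R^{-1/3} \delta. \label{u3}
\end{gather}
\end{lemma}
\begin{proof}
By symmetry, assume $t_{0} = 0$ and $g(0) = 1$. By Theorem \ref{tlocal}, $u$ exists on $[-2, 2]$, and $v = u - e^{it} Q$ is $O(\delta)$ there in each admissible norm. Lemma \ref{lmod}, applied to $e^{-it} u(t)$, gives
\[
|\lambda(t) - 1| + |\gamma(t) - t| + |x(t)| + |\xi(t)| \lesssim \delta.
\]
In particular $s$ increases by more than one on $[0, 2]$, which proves the first assertion. Next,
\[
\epsilon = g^{-1} v + (g^{-1} e^{it} Q - Q),
\]
and the last term is $O(\delta)$ in every Schwartz seminorm. This proves the upper bounds in \eqref{u1} and \eqref{u2}; for $\mathcal E$, interpolate between $L_{s,y}^{2}$ and $L_{s,y}^{q}$. The same argument, run backward from $s$, gives $\delta \lesssim \| \epsilon(s) \|$.

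Since $\| (i \partial_{t} + \Delta) v \|_{L_{t,x}^{q'}} \lesssim \delta$, Lemma \ref{lsmooth} with $a = 0$ shows that $\epsilon' = g^{-1} P_{> N} v$ satisfies $\| \langle y \rangle^{-1} \epsilon' \|_{L_{s,y}^{2}} \lesssim N^{-1/2} \delta$. The operator $K$ is bounded in this weighted norm, uniformly in $R$. Also
\[
\| (1 - K)(\epsilon - \epsilon') \| \lesssim R^{-1} \| \nabla (\epsilon - \epsilon') \| \lesssim R^{-1} N \delta.
\]
Taking $N \sim R^{2/3}$ gives \eqref{u3}.
\end{proof}

Substituting the decomposition into \eqref{nls} gives
\begin{equation}\label{eps}
\epsilon_{s} = -i \mathcal L \epsilon + i \mathcal N + \Gamma (Q + \epsilon), \qquad \mathcal N = F(Q + \epsilon) - F(Q) - V \epsilon.
\end{equation}
Here $\Gamma = m_{1} \Lambda + m_{2} \cdot \nabla + i m_{3} + i m_{4} \cdot y$ is skew-symmetric, with
\[
m_{1} = \frac{\lambda_{s}}{\lambda}, \qquad m_{2} = \frac{x_{s}}{\lambda} - 2 \lambda \xi, \qquad m_{3} = 1 - \gamma_{s} + \xi \cdot x_{s} - \lambda^{2} |\xi|^{2}, \qquad m_{4} = -\lambda \xi_{s}.
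\]
Let $\mathcal N_{2} = \frac{1}{2} F''(Q)(\epsilon, \epsilon) = O(Q^{p - 2} |\epsilon|^{2})$. Then
\begin{equation}\label{taylor}
|\mathcal N| \lesssim |\epsilon|^{1 + \alpha} + |\epsilon|^{p}, \qquad \langle y \rangle^{2} Q \, |\mathcal N - \mathcal N_{2}| \lesssim |\epsilon|^{2 + \alpha} + |\epsilon|^{q}.
\end{equation}
The first bound follows from the local H\"older continuity of $F'$. For the second, note that $\langle y \rangle^{2} Q^{p - 1 - \alpha} \lesssim 1$. Where $|\epsilon| \leq Q/2$, Taylor's formula gives $Q |\mathcal N - \mathcal N_{2}| \lesssim Q^{p - 2} |\epsilon|^{3} \lesssim Q^{p - 1 - \alpha} |\epsilon|^{2 + \alpha}$. Elsewhere $Q |\mathcal N_{2}| \lesssim Q^{p - 1 - \alpha} |\epsilon|^{2 + \alpha}$ and $\langle y \rangle^{2} Q |\mathcal N| \lesssim Q^{1 - \alpha} |\epsilon|^{p} \lesssim |\epsilon|^{q - \alpha}$, with $q - \alpha \geq 2 + \alpha$.

Now differentiate \eqref{orth}. For each $\psi$ in that list, \eqref{eps} and \eqref{taylor} give
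\[
(\Gamma Q, \psi) = (i \mathcal L \epsilon, \psi) + O(|m| \| \epsilon \| + \| \epsilon \|^{2} + \mathcal E).
\]
By \eqref{diag} this bounds $m$. Using \eqref{alg} for $\psi = |y|^{2} Q$ and $\psi = i \partial_{j} Q$, we obtain, for almost every $s$,
\begin{equation}\label{modeq}
|m| \lesssim \| \epsilon \| + \mathcal E, \qquad \Big| \frac{\lambda_{s}}{\lambda} + \frac{4 (\epsilon, i \Lambda Q)}{\| y Q \|^{2}} \Big| + \lambda |\xi_{s}| \lesssim \| \epsilon \|^{2} + \mathcal E.
\end{equation}

\section{A virial estimate with a fixed truncation}
Formally, the virial of $Q + \epsilon$ is $(\epsilon, i \Lambda Q) + \frac{1}{2} (\epsilon, i \Lambda \epsilon)$. We truncate only the quadratic term. Let $\phi = R^{2} \langle y/R \rangle$ and $\chi = \langle y/R \rangle^{-3/2}$. Then
\begin{equation}\label{phi}
\nabla \phi = \frac{y}{\langle y/R \rangle}, \qquad \nabla^{2} \phi \geq \chi^{2} \, \mathrm{Id}, \qquad |\Delta \phi| \lesssim 1, \qquad |\Delta^{2} \phi| \lesssim R^{-2}, \qquad |\nabla \chi| \lesssim R^{-1}.
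\end{equation}
Define
\[
A = \nabla \phi \cdot \nabla + \tfrac{1}{2} \Delta \phi, \qquad B = K A K, \qquad \mathcal M(s) = (\epsilon, i \Lambda Q) + \tfrac{1}{2} (\epsilon, i B \epsilon).
\]
The operator $iB$ is symmetric, and it is bounded on every Lebesgue space with norm $O_{R}(1)$. For Schwartz $\psi$, $B \psi \to \Lambda \psi$ in $L^{2}$ as $R \to \infty$.

\begin{theorem}\label{tvir}
If $R$ is large enough, and $\eta$ is small enough in terms of $R$, then for every $s_{0} \geq 0$,
\begin{equation}\label{vir}
\int_{s_{0}}^{s_{0} + 1} \| \epsilon \|^{2} \, ds \lesssim \mathcal M(s_{0}) - \mathcal M(s_{0} + 1).
\end{equation}
\end{theorem}
\begin{proof}
Call a function of $s$ \emph{negligible} if its $L^{1}$ norm on $[s_{0}, s_{0} + 1]$ is at most $(o_{R}(1) + C_{R} \eta^{\alpha}) \| \epsilon(s_{0}) \|^{2}$. Here $o_{R}(1)$ depends only on $R$ and $d$, and tends to zero as $R \to \infty$. Put
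\[
f = K \epsilon, \qquad h = \chi f, \qquad \text{so that} \qquad \| h \| \leq \| f \| \leq \| \epsilon \|.
\]
By Lemma \ref{lunit} and the bound $|1 - \chi| \lesssim |y|/R$, the following are negligible:
\begin{equation}\label{negl}
C_{R} (\mathcal E + \| \epsilon \|^{3}), \qquad o_{R}(1) \| \epsilon \|^{2}, \qquad \| \epsilon \| \, \| \langle y \rangle^{-1} (\epsilon - f) \|, \qquad \| \epsilon \| \, \| \langle y \rangle^{-1} (\epsilon - h) \|.
\end{equation}

The commutator of $K$ with $\Lambda$, $\partial_{j}$, or $y_{j}$ is a convolution with a $C_{c}^{\infty}$ function. The commutator of $A$ with any of these is a differential operator of order at most one, whose coefficients are bounded together with their derivatives. Hence $B$ and $[B, \Gamma]$ map $H^{-2}$ to $H^{2}$, the latter with norm $O_{R}(|m|)$. Since $g \epsilon = u - gQ$ is locally absolutely continuous in $H^{-2}$, this justifies differentiating $\mathcal M$ for an $L^{2}$ solution. By \eqref{eps},
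\begin{equation}\label{dM}
-\mathcal M_{s} = (\mathcal L \epsilon - \mathcal N, \Lambda Q) + (\mathcal L \epsilon - \mathcal N, B \epsilon) - (\Gamma (Q + \epsilon), i \Lambda Q + i B \epsilon).
\end{equation}

\emph{The first term.} By \eqref{alg} and \eqref{mass}, $(\mathcal L \epsilon, \Lambda Q) = -2 (\epsilon, Q) = \| \epsilon \|^{2}$. Also,
\[
\Re \mathcal N_{2} = \tfrac{p - 1}{2} Q^{p - 2} (p \epsilon_{1}^{2} + \epsilon_{2}^{2}), \qquad (p - 1) Q^{p - 2} \Lambda Q = (2 + y \cdot \nabla) Q^{p - 1}.
\]
So by \eqref{taylor},
\begin{equation}\label{term1}
(\mathcal L \epsilon - \mathcal N, \Lambda Q) = \| \epsilon \|^{2} - (V \epsilon, \epsilon) - \tfrac{1}{2} ((y \cdot \nabla V) \epsilon, \epsilon) + O(\mathcal E).
\end{equation}

\emph{The second term.} By \eqref{taylor} and H\"older's inequality, $(\mathcal N, B \epsilon) = O_{R}(\mathcal E)$. Next, $(\mathcal L \epsilon, B \epsilon) = (\mathcal L f, A f) - ([K, V] \epsilon, A f)$, and integration by parts gives
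\[
(\mathcal L f, A f) = \Re \int \nabla^{2} \phi (\nabla f, \nabla \bar{f}) - \frac{1}{4} \int \Delta^{2} \phi \, |f|^{2} + \frac{1}{2} ((\nabla \phi \cdot \nabla V) f, f).
\]
We have the pointwise bounds $|[K, V] \epsilon| \lesssim R^{-1} e^{-c |y|} K |\epsilon|$ and $|A f| \lesssim |y| |\nabla f| + |f|$. Therefore
\[
|([K, V] \epsilon, A f)| \lesssim R^{-1} (\| \chi \nabla f \|^{2} + \| \epsilon \|^{2}).
\]
Moreover $\| \nabla h - \chi \nabla f \| \lesssim R^{-1} \| \epsilon \|$ and $|\nabla \phi - y| \lesssim |y|^{2}/R$. So by \eqref{phi} and \eqref{negl}, up to negligible terms,
\begin{equation}\label{term2}
(\mathcal L \epsilon - \mathcal N, B \epsilon) \geq (1 - C R^{-1}) \| \nabla h \|^{2} + \tfrac{1}{2} ((y \cdot \nabla V) \epsilon, \epsilon).
\end{equation}

\emph{The third term.} We have $(\Gamma Q, i \Lambda Q) = m_{3} (Q, \Lambda Q) + m_{4} \cdot (y Q, \Lambda Q) = 0$. The part linear in $\epsilon$ is
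\[
(\epsilon, i B \Gamma Q - i \Gamma \Lambda Q) = (\epsilon, i [\Lambda, \Gamma] Q) + o_{R}(1) |m| \| \epsilon \|,
\]
and $i [\Lambda, \Gamma] Q = -i m_{2} \cdot \nabla Q - m_{4} \cdot y Q$ is orthogonal to $\epsilon$ by \eqref{orth}. The quadratic part is $\frac{1}{2} (\epsilon, i [B, \Gamma] \epsilon) = O_{R}(|m| \| \epsilon \|^{2})$. By \eqref{modeq}, the third term is negligible.

Add \eqref{term1} and \eqref{term2}. The terms containing $y \cdot \nabla V$ cancel, and by \eqref{negl} we may replace $(V \epsilon, \epsilon)$ by $(V h, h)$. Thus, up to negligible terms,
\[
-\mathcal M_{s} \geq \| \epsilon \|^{2} - \| h \|^{2} + (\mathcal L h, h) - C R^{-1} \| \nabla h \|^{2}.
\]
The terms $(h, \psi)^{2}$ in \eqref{coer} are negligible by \eqref{orth}, \eqref{mass}, and \eqref{negl}. So once $C R^{-1} \leq c_{0}$, again up to negligible terms,
\[
-\mathcal M_{s} \geq \| \epsilon \|^{2} - (1 - c_{0}) \| h \|^{2} \geq c_{0} \| \epsilon \|^{2}.
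\]
Integrate over $[s_{0}, s_{0} + 1]$, where $\| \epsilon(s) \| \sim \| \epsilon(s_{0}) \|$. Choosing $R$ large and then $\eta$ small absorbs the negligible terms.
\end{proof}

From here on $R$ is fixed, so that $\mathcal M = (\epsilon, i \Lambda Q) + O(\| \epsilon \|^{2})$.

\section{Decay of $\epsilon$ and monotonicity of $\lambda$}
\begin{theorem}\label{tdecay}
For a trapped solution, $\| \epsilon(s) \| \to 0$ as $s \to \infty$. For all $s \geq 0$ and $0 < \theta \leq 1$,
\begin{equation}\label{decay}
\int_{s}^{\infty} (\| \epsilon \|^{2} + \mathcal E) \, ds' \lesssim \| \epsilon(s) \|, \qquad \int_{0}^{\infty} \| \epsilon \|^{1 + \theta} \, ds < \infty.
\end{equation}
Furthermore, for $0 \leq s_{1} \leq s_{2}$,
\begin{equation}\label{mono}
\lambda(s_{2}) \leq 2 \lambda(s_{1}), \qquad \int_{0}^{s_{2}} |(\lambda^{-2})_{s}| \, ds \lesssim \lambda(s_{2})^{-2}, \qquad |\xi(s_{2}) - \xi(s_{1})| \lesssim \frac{\| \epsilon(s_{1}) \|}{\lambda(s_{2})}.
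\end{equation}
\end{theorem}
\begin{proof}
Since $\mathcal M$ is bounded, summing \eqref{vir} shows that $\int_{0}^{\infty} \| \epsilon \|^{2} ds < \infty$. By \eqref{u1}, $\| \epsilon(s) \| \to 0$, and so $\mathcal M(s) \to 0$. Summing \eqref{vir} again, this time from $s$,
\begin{equation}\label{sign}
0 \leq b(s) := \int_{s}^{\infty} \| \epsilon \|^{2} \, ds' \lesssim \mathcal M(s) \lesssim \| \epsilon(s) \|.
\end{equation}
With \eqref{u2}, this proves the first bound in \eqref{decay}. It also gives $-b' \gtrsim b^{2}$, whence $b(s) \lesssim 1/s$. By H\"older's inequality $\int_{S}^{2S} \| \epsilon \|^{1 + \theta} ds \lesssim S^{-\theta}$, and the second bound follows by summing over dyadic $S$.

By \eqref{sign}, $\mathcal M \geq 0$. Hence \eqref{modeq} gives $\lambda_{s}/\lambda \leq C (\| \epsilon \|^{2} + \mathcal E)$, and
\[
\int_{0}^{\infty} (\lambda_{s}/\lambda)_{+} \, ds \lesssim \eta.
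\]
This proves the first bound in \eqref{mono}. The second follows by integrating $|(\lambda^{-2})_{s}| = (\lambda^{-2})_{s} + 4 \lambda^{-2} (\lambda_{s}/\lambda)_{+}$. The third follows from the first, \eqref{modeq}, and \eqref{decay}.
\end{proof}

\section{An estimate for time differences}\label{sdiff}
Remove the rotation of the phase by setting $z = e^{-i s(t)} u$ and $\omega = \lambda^{-2}$. Then
\begin{equation}\label{zeq}
i z_{t} + \Delta z - \omega(t) z + F(z) = 0.
\end{equation}
In this section, suppose that $T \in [0, \sup I)$ and $e^{-i s(T)} g(T) = 1$. Let $\delta = \| \epsilon(T) \| = \| z(T) - Q \|$. By Theorem \ref{tlocal} and \eqref{u1}, the solution exists up to time $T + 1$, and
\begin{equation}\label{end}
|\omega - 1| \lesssim \delta, \qquad \| z - Q \|_{L_{t}^{\infty} L_{x}^{2}} + \| z - Q \|_{L_{t,x}^{q}} \lesssim \delta \qquad \text{on } [T, T + 1].
\end{equation}
For a function of time, write $f^{\sigma}(t) = f(t + \sigma)$.

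\begin{theorem}\label{tdiff}
Let $0 < \sigma \leq 1$, $v = z^{\sigma} - z$, and $\beta = \frac{1}{2} + \frac{1}{q} = \frac{d + 1}{d + 2}$. Then on $[0, T] \times \R^{d}$,
\begin{equation}\label{diff}
\| v \|_{L_{t}^{\infty} L_{x}^{2}} + \| v \|_{L_{t,x}^{q}} + \big\| (|z^{\sigma}| + |z|)^{2/d} v \big\|_{L_{t,x}^{2}} \lesssim \delta + \sigma^{\beta},
\end{equation}
with a constant that does not depend on $T$.
\end{theorem}
\begin{proof}
Since $\lambda(T) = 1$ and $\xi(T) = 0$, \eqref{mono} and \eqref{u1} give
\begin{equation}\label{par}
\lambda \gtrsim 1 \quad \text{and} \quad |\xi| \lesssim \| \epsilon \| \quad \text{on } [0, T + 1], \qquad \int_{0}^{T} |\omega^{\sigma} - \omega| \, dt \lesssim \sigma.
\end{equation}
In particular, a unit interval in $t$ has bounded length in $s$, so $\lambda(t) \sim \lambda(t')$ when $|t - t'| \leq 1$.

Let $a(t)$ be the piecewise affine path that agrees with $x(t)$ at the times $t_{k}$ defined by $s(t_{k}) = k$, $k = 0, 1, 2, \ldots$. Since $t_{k + 1} - t_{k} \sim \lambda(t_{k})^{2}$, \eqref{u1} shows that on $[t_{k}, t_{k + 1}]$,
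\[
|a(t) - x(t)| \lesssim \lambda(t), \qquad |a'(t)| \lesssim |\xi(t_{k})| + \lambda(t_{k})^{-1}.
\]
Thus $|a'| \lesssim 1$ on $[0, T + 1]$. Define $W = (\lambda(t) + |x - a(t)|)^{-1}$ and
\[
\| f \|_{X} = \| f \|_{L_{t,x}^{q}} + \| W f \|_{L_{t,x}^{2}}, \qquad \| f \|_{Y} = \| f \|_{L_{t,x}^{q}} + \| \lambda^{-1} f \|_{L_{t,x}^{2}}.
\]
Then $W \lesssim \rho = \langle x - a(t) \rangle^{-1}$ and $\| f \|_{X} \leq \| f \|_{Y}$. A change of variables gives
\begin{equation}\label{Y}
\| g f \|_{Y} = \| f \|_{L_{s,y}^{q}} + \| f \|_{L_{s,y}^{2}}.
\end{equation}

Split $z = \tilde{Q} + w$, where $\tilde{Q} = e^{-is} g Q$ and $w = e^{-is} g \epsilon$. By \eqref{u1} and \eqref{decay}, $\sum_{k} \| \epsilon(t_{k}) \|^{2} \lesssim \eta$. The time exponents in \eqref{u2} are at least two, so summing over $k$ gives
\begin{equation}\label{w}
\| w \|_{Y} + \| w \|_{L_{t}^{2p} L_{x}^{r}} \lesssim \eta^{1/2} \qquad \text{on } [0, T + 1].
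\end{equation}
By the decay of $Q$, we have $|\tilde{Q}|^{4/d} + |\tilde{Q}^{\sigma}|^{4/d} \lesssim W^{2}$ on $[0, T]$. Hence
\begin{equation}\label{pot}
(|z^{\sigma}| + |z|)^{4/d} \lesssim W^{2} + |w|^{4/d} + |w^{\sigma}|^{4/d}.
\end{equation}

\emph{High frequencies.} By \eqref{zeq},
\begin{equation}\label{veq}
(i \partial_{t} + \Delta)(e^{is} v) = -e^{is} (F(z^{\sigma}) - F(z)) + e^{is} (\omega^{\sigma} - \omega) z^{\sigma}.
\end{equation}
The first term on the right is $O((|z^{\sigma}| + |z|)^{4/d} |v|)$. By \eqref{pot}, \eqref{w}, and \eqref{par}, the right side can be written as $f_{1} + f_{2} + f_{3}$, where
\[
\| \rho^{-1} f_{1} \|_{L_{t,x}^{2}} \lesssim \| v \|_{X}, \qquad \| f_{2} \|_{L_{t,x}^{q'}} \lesssim \eta^{2/d} \| v \|_{X}, \qquad \| f_{3} \|_{L_{t}^{1} L_{x}^{2}} \lesssim \sigma.
\]
Also $\| v(T) \| \lesssim \delta$ by \eqref{end}. So for large $N$, Lemma \ref{lsmooth} yields
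\begin{equation}\label{high}
\| P_{> N} v \|_{X} \lesssim \delta + \sigma + (N^{-1/2} + \eta^{2/d}) \| v \|_{X}.
\end{equation}

\emph{Low frequencies.} Write \eqref{zeq} as
\[
-i z_{t} = [\Delta \tilde{Q} - \omega \tilde{Q} + F(\tilde{Q})] + (\Delta - \omega) w + [F(\tilde{Q} + w) - F(\tilde{Q})].
\]
The first bracket equals $e^{-is} g (2 i \lambda^{-1} \xi \cdot \nabla Q - |\xi|^{2} Q)$. It is $O(1)$ in $Y$, by \eqref{Y}, \eqref{par}, and \eqref{decay}. The second bracket is $O(|w| + |w|^{p})$, because $\tilde{Q}$ is bounded. By \eqref{w}, $|w|^{p}$ is $O(1)$ in $L_{t}^{2} L_{x}^{2d/(d + 2)}$, and $1 \leq \frac{2d}{d + 2} < 2$. Bernstein's inequality therefore gives, on $[0, T + 1]$,
\[
P_{\leq N} z_{t} = f_{4} + f_{5}, \qquad \| f_{4} \|_{Y} + \| f_{5} \|_{L_{t}^{2} (L_{x}^{2} \cap L_{x}^{q})} \lesssim_{N} 1.
\]
Now $P_{\leq N} v(t) = \int_{t}^{t + \sigma} (f_{4} + f_{5}) \, dt'$. Integration over $[t, t + \sigma]$ has norm $O(\sigma)$ on $Y$ and on $L_{t}^{2}$. By Young's inequality, it has norm at most $\sigma^{\beta}$ from $L_{t}^{2}$ to $L_{t}^{q}$. Hence
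\begin{equation}\label{low}
\| P_{\leq N} v \|_{X} \leq \| P_{\leq N} v \|_{Y} \lesssim_{N} \sigma^{\beta}.
\end{equation}

The norm $\| v \|_{X}$ is finite, since $[0, T]$ is compact. Add \eqref{high} and \eqref{low}, with $N$ large and $\eta$ small in terms of $d$ alone. This gives $\| v \|_{X} \lesssim \delta + \sigma^{\beta}$. By \eqref{pot} and \eqref{w}, the third norm in \eqref{diff} is $O(\| v \|_{X})$. Finally, the mass identity for \eqref{veq} gives
\[
\| v \|_{L_{t}^{\infty} L_{x}^{2}}^{2} \lesssim \delta^{2} + \| v \|_{X}^{2} + \sigma \| v \|_{L_{t}^{\infty} L_{x}^{2}},
\]
which bounds the first norm.
\end{proof}

\section{Almost conservation of an action}
For a solution $z$ of \eqref{zeq} with $\| z \| = \| Q \|$, define
\[
\ell(t) = (p - 1) \int H(z) \, dx - \omega \| Q \|^{2}, \qquad \mathcal A(t, t') = (i z(t'), z(t)) + \int_{t}^{t'} \ell.
\]
For complex numbers $z_{1}$ and $z_{2}$, with the dot denoting the scalar product of $\R^{2}$, let
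\[
\mathcal R(z_{1}, z_{2}) = (F(z_{1}) + F(z_{2})) \cdot (z_{1} - z_{2}) - 2 (H(z_{1}) - H(z_{2})).
\]

\begin{lemma}\label{ltrap}
With $\nu = \min \{ 3, q \}$,
\begin{equation}\label{Rbound}
|\mathcal R(z_{1}, z_{2})| \lesssim |z_{1} - z_{2}|^{\nu} (|z_{1}| + |z_{2}|)^{q - \nu}.
\end{equation}
If $z_{1}$ and $z_{2}$ solve \eqref{zeq} with real coefficients $\omega_{1}$ and $\omega_{2}$, and $\| z_{1} \| = \| z_{2} \| = \| Q \|$, then
\begin{equation}\label{ident}
\frac{d}{dt} (i z_{1}, z_{2}) + \ell_{1} - \ell_{2} = \int \mathcal R(z_{1}, z_{2}) \, dx - \frac{\omega_{1} - \omega_{2}}{2} \| z_{1} - z_{2} \|^{2}.
\end{equation}
\end{lemma}
\begin{proof}
Put $k(\tau) = H(z_{2} + \tau (z_{1} - z_{2}))$. Then
\[
\mathcal R = k'(0) + k'(1) - 2 (k(1) - k(0)) = \int_{0}^{1} (2 \tau - 1) (k''(\tau) - k''(0)) \, d\tau.
\]
If $q \leq 3$, then $H''$ is H\"older continuous of order $q - 2$. If $q > 3$, then $|H'''(z)| \lesssim |z|^{q - 3}$. This proves \eqref{Rbound}.

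When $(i z_{1}, z_{2})$ is differentiated, the Laplacians cancel, leaving
\[
\frac{d}{dt} (i z_{1}, z_{2}) = (\omega_{1} - \omega_{2}) (z_{1}, z_{2}) + (z_{1}, F(z_{2})) - (F(z_{1}), z_{2}).
\]
For $L^{2}$ solutions this follows by mollifying in $x$, since $z_{j} \in L_{t,x}^{q}$ and $F(z_{j}) \in L_{t,x}^{q'}$ locally in time. Now $(z_{1}, z_{2}) = \| Q \|^{2} - \frac{1}{2} \| z_{1} - z_{2} \|^{2}$. Also, since $F(z) \cdot z = q H(z)$,
\[
\mathcal R(z_{1}, z_{2}) = z_{1} \cdot F(z_{2}) - F(z_{1}) \cdot z_{2} + (p - 1) (H(z_{1}) - H(z_{2})).
\]
These identities combine to give \eqref{ident}.
\end{proof}

\begin{theorem}\label{tact}
Let $u$ be trapped, $z = e^{-is} u$, and suppose that $\xi(T) = 0$ for some $T \in [0, \sup I)$. Then for $0 \leq t \leq T$ and $0 \leq \sigma \leq \lambda(T)^{2}$,
\[
|\mathcal A(t, t + \sigma)| \lesssim \| \epsilon(T) \|^{2} + \Big( \frac{\sigma}{\lambda(T)^{2}} \Big)^{2 + \alpha}.
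\]
\end{theorem}
\begin{proof}
The statement is invariant under scaling, translation, and phase rotation. So we may assume that $e^{-i s(T)} g(T) = 1$, and use the notation of Section \ref{sdiff}.

Apply \eqref{ident} with $z_{1} = z$, $z_{2} = Q$, and $\omega_{2} = 1$. Here $\ell_{2} = 0$ by \eqref{poho}. Integrating over $[T, T + \sigma]$ gives
\[
\mathcal A(T, T + \sigma) = (i (z(T + \sigma) - Q), z(T) - Q) + \int_{T}^{T + \sigma} \Big[ \int \mathcal R(z, Q) \, dx - \frac{\omega - 1}{2} \| z - Q \|^{2} \Big] dt.
\]
Since $|\mathcal R(z, Q)| \lesssim |z - Q|^{2} + |z - Q|^{q}$, \eqref{end} shows that $|\mathcal A(T, T + \sigma)| \lesssim \delta^{2}$.

Next apply \eqref{ident} with $z_{1} = z^{\sigma}$ and $z_{2} = z$:
\[
\frac{d}{dt} \mathcal A(t, t + \sigma) = \int \mathcal R(z^{\sigma}, z) \, dx - \frac{\omega^{\sigma} - \omega}{2} \| v \|^{2}.
\]
Because $2 < \nu \leq q$, the bound \eqref{Rbound} for $\mathcal R(z^{\sigma}, z)$ is a weighted geometric mean of $|v|^{q}$ and $(|z^{\sigma}| + |z|)^{4/d} |v|^{2}$. By H\"older's inequality, Theorem \ref{tdiff}, and \eqref{par},
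\[
\int_{0}^{T} \Big| \frac{d}{dt} \mathcal A(t, t + \sigma) \Big| \, dt \lesssim (\delta + \sigma^{\beta})^{\nu} + \sigma (\delta + \sigma^{\beta})^{2} \lesssim \delta^{2} + \sigma^{2 + \alpha}.
\]
The last step uses $q \beta = 2 + \frac{2}{d}$ and $1 + 2 \beta \geq 3 \beta \geq \frac{9}{4} \geq 2 + \alpha$, which hold for every $d \geq 2$.
\end{proof}

\section{Proof of Theorem \ref{ttrap}}
We begin with global solutions.

\begin{theorem}\label{tglobal}
A trapped solution with $\sup I = \infty$ is a soliton.
\end{theorem}
\begin{proof}
If $\epsilon$ vanishes at some time, then $u$ is a soliton by uniqueness, so assume that it does not. Almost every time is a Lebesgue point of $u \in L_{t, loc}^{q} L_{x}^{q}$. After a time translation we may therefore assume that $u_{0} \in L^{q}$ and
\begin{equation}\label{leb}
\lim_{\tau \searrow 0} \frac{1}{\tau} \int_{0}^{\tau} \| u(t) - u_{0} \|_{L^{q}}^{q} \, dt = 0.
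\end{equation}

Let $\theta = \frac{\alpha}{2 + \alpha}$. We have $\int_{0}^{\infty} \lambda^{2} ds = \sup I = \infty$, whereas $\int_{0}^{\infty} \| \epsilon \|^{1 + \theta} ds < \infty$ by \eqref{decay}. So there are times $T_{n} \to \infty$ at which the values $\delta_{n}$, $\lambda_{n}$, $\xi_{n}$ of $\| \epsilon \|$, $\lambda$, $\xi$ satisfy $\delta_{n}^{1 + \theta} / \lambda_{n}^{2} \to 0$. Put
\[
\tau_{n} = \lambda_{n}^{2} \delta_{n}^{2/(2 + \alpha)}.
\]
By Theorem \ref{tdecay}, $\delta_{n} \to 0$, $\lambda_{n} \leq 2 \lambda(0)$, and $|\xi_{n} - \xi(0)| \lesssim \lambda_{n}^{-1}$. Consequently
\begin{equation}\label{tau}
\tau_{n} \to 0, \qquad \tau_{n} |\xi_{n}|^{2} \to 0, \qquad \frac{\delta_{n}^{2}}{\tau_{n}} = \frac{\delta_{n}^{1 + \theta}}{\lambda_{n}^{2}} \to 0.
\end{equation}

The Galilean transformation of $u$ by $-\xi_{n}$ is a trapped solution with the same $\epsilon$, $\lambda$, and $s$, whose frequency parameter vanishes at $T_{n}$. The corresponding solution of \eqref{zeq} is
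\begin{equation}\label{zn}
z_{n}(t,x) = e^{-i x \cdot \xi_{n}} e^{-i s(t) - i t |\xi_{n}|^{2}} u(t, x + 2 t \xi_{n}).
\end{equation}
Let $\ell_{n}$ and $\mathcal A_{n}$ be the associated quantities. For large $n$, Theorem \ref{tact} gives
\begin{equation}\label{An}
|\mathcal A_{n}(t, t')| \lesssim \delta_{n}^{2} = o(\tau_{n}), \qquad 0 \leq t \leq t' \leq \tau_{n}.
\end{equation}

To turn \eqref{An} into a bound on the energy, let $\av$ denote the average over $0 \leq t \leq \tau_{n}$, and set $Z_{n} = \av z_{n}$. Averaging \eqref{zeq},
\[
-\Delta Z_{n} = \frac{i (z_{n}(\tau_{n}) - z_{n}(0))}{\tau_{n}} + \av (F(z_{n}) - \omega z_{n}).
\]
The right side belongs to $L^{2} + L^{q'} \subset H^{-1}$. Hence $Z_{n} \in H^{1}$, and we may pair the equation with $Z_{n}$. By the definition of $\mathcal A_{n}$,
\[
(i (z_{n}(\tau_{n}) - z_{n}(0)), z_{n}(t)) = \mathcal A_{n}(0, t) + \mathcal A_{n}(t, \tau_{n}) - \tau_{n} \av \ell_{n}.
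\]
Averaging this in $t$ and using \eqref{An}, we find
\begin{equation}\label{grad}
\| \nabla Z_{n} \|^{2} = (\av (F(z_{n}) - \omega z_{n}), Z_{n}) - \av \ell_{n} + o(1).
\end{equation}

By \eqref{leb}, \eqref{tau}, \eqref{zn}, and the continuity of translations,
\[
\av \| e^{i x \cdot \xi_{n}} z_{n} - u_{0} \|_{L^{q}}^{q} + \av \| e^{i x \cdot \xi_{n}} z_{n} - u_{0} \| \to 0.
\]
The right side of \eqref{grad} is unchanged when $z_{n}$ is multiplied by $e^{i x \cdot \xi_{n}}$. In the limit the two terms containing $\omega$ cancel, and
\begin{equation}\label{lim}
\lim_{n \to \infty} \| \nabla Z_{n} \|^{2} = q \int H(u_{0}) - (p - 1) \int H(u_{0}) = 2 \int H(u_{0}).
\end{equation}

Thus $Z_{n}$ is bounded in $H^{1}$, while $e^{i x \cdot \xi_{n}} Z_{n} \to u_{0} \neq 0$ in $L^{2}$. This forces $\xi_{n}$ to be bounded, since otherwise a subsequence of $e^{i x \cdot \xi_{n}} Z_{n}$ would tend weakly to zero. Pass to a subsequence with $\xi_{n} \to \xi_{\ast}$. Then $Z_{n} \to e^{-i x \cdot \xi_{\ast}} u_{0}$, strongly in $L^{2}$ and weakly in $H^{1}$. By \eqref{lim}, $E(e^{-i x \cdot \xi_{\ast}} u_{0}) \leq 0$. By \eqref{var}, $u_{0} \in \mathcal G Q$, so $u$ has the form \eqref{sol}.
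\end{proof}

It remains to consider a trapped solution with $T = \sup I < \infty$. Since $\| \epsilon(s) \| \to 0$, \eqref{u1} shows that for each fixed $L$, $\lambda(s')/\lambda(s) \to 1$ as $s \to \infty$, uniformly for $s \leq s' \leq s + L$. As $T - t = \int_{s(t)}^{\infty} \lambda^{2} \, ds'$, it follows that
\begin{equation}\label{rate}
\frac{\lambda(t)^{2}}{T - t} \to 0 \qquad \text{as } t \nearrow T.
\end{equation}

Apply \eqref{pc} to $u(T + \cdot)$. This gives the solution
\[
\tilde{u}(t', x) = (t')^{-d/2} e^{i |x|^{2}/4t'} u ( T - 1/t', x/t' ), \qquad 1/T \leq t' < \infty,
\]
which has the same mass as $Q$. With $t = T - 1/t'$, the function $\tilde{u}(t')$ is a rescaling of $e^{i |x|^{2}/4(T - t)} u(t)$. Substitute $x = x(t) + \lambda(t) y$ in this quadratic phase. The terms that are constant or linear in $y$ act by elements of $\mathcal G$. Therefore
\[
D(\tilde{u}(t')) \leq \| \epsilon(t) \| + \big\| \big( e^{i \lambda(t)^{2} |y|^{2}/4(T - t)} - 1 \big) Q \big\|,
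\]
which tends to zero as $t' \to \infty$ by \eqref{rate}. So a time translate of $\tilde{u}$ is trapped and global. By Theorem \ref{tglobal}, $\tilde{u}$ has the form \eqref{sol}. Inverting the transformation gives \eqref{psol}, with $x_{0} = 2 \xi_{0}$. This proves Theorem \ref{ttrap}, and with it Theorem \ref{tmain}. \qed

\end{document}
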